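\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\d{\mathrm{d}}
\def\cC{\mathcal{C}}
\begin{document}

\begin{center}
  {\LARGE \textbf{Classification of the Nonresonant $n$-Dimensional
  Homogeneous Lotka--Volterra Systems\\
  with Abelian Lie Algebra\\
  }}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm {\bf Abstract.} {\small
  We determine, for every $n$, all nonresonant homogeneous
  Lotka--Volterra systems that are integrable by $n-1$ commuting
  rational Lie symmetries.
  Besides the generalized ladder system there appears a new family, the
  zigzag systems, which exist in every even dimension.
  All the others arise from these two by substitution and by a change
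  of the diagonal subject to three integer conditions.
}

\vskip 1cm

Consider the homogeneous Lotka--Volterra (HLV) system
\begin{equation}
  \label{eq:HLV}
  \frac{\d x_i}{\d t} = f_i(x) = x_i \sum_{j=1}^{n} a_{ij} x_j,
  \quad i = 1, \dots, n,
\end{equation}
with $n\ge2$ and a complex matrix $A=(a_{ij})$.
Imai and Hirata~\cite{IH} found $n-1$ commuting rational Lie symmetries
for the generalized ladder system $a_{ij}=\alpha_0+\alpha_i-\alpha_j$,
and left open how far their approach reaches.
Integrability has since been studied in detail for
$n=3$~\cite{MO,Maier}.
The families known for general $n$ include Volterra's systems of rank
two~\cite{RZ}, the system $a_{ij}=\mathrm{sgn}(j-i)$~\cite{KKQTV}, and
many systems built from linear Darboux
polynomials~\cite{trees,hyper,KMQ26}; those of~\cite{hyper} are
classified for $n\le5$.
For Lie symmetries a necessary condition in terms of Kovalevskaya
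exponents is known~\cite{HI}, but to our knowledge no classification.
In this letter we construct a family that is much wider than the
generalized ladder system, and prove that it contains every nonresonant
HLV system with $n-1$ commuting rational symmetries
(Theorem~\ref{th:main}).
Neither the dimension nor the degree of the symmetries is restricted.

Put $\partial_i=\partial/\partial x_i$, $\kappa_j=a_{jj}$ and
$b_{ij}=a_{ij}-\kappa_j$.
As in~\cite{KMQ21}, we split the vector field of~\eqref{eq:HLV} as
\begin{equation*}
  X_f=X_B+KD,\qquad X_B=\sum_{i,j}b_{ij}x_ix_j\partial_i,\quad
  K=\sum_j\kappa_jx_j,\quad D=\sum_jx_j\partial_j .
\end{equation*}
A dot denotes $X_B$, and $s$ is the time of $X_B$.
If $B=(b_{ij})$ is skew-symmetric, then $u=\sum_jx_j$ satisfies
$\dot u=0$.
\begin{definition}[Lie integrability]
  The system~\eqref{eq:HLV} is Lie integrable if there are rational
  vector fields $Y_1,\dots,Y_{n-1}$ that commute with $X_f$ and with one
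  another, and $X_f\wedge Y_1\wedge\dots\wedge Y_{n-1}\ne0$.
\end{definition}
A nonzero polynomial $F$ is a Darboux polynomial of a vector field $X$
if $XF=CF$ with a polynomial cofactor $C$.
We call $\phi=\sum\mu_a\log F_a$, with $\mu_a\in\C$ and polynomials
$F_a$, a \emph{logarithmic function}.
If $X\phi$ is a polynomial, the $F_a$ can be taken to be Darboux
polynomials.
For $X_f$ and $X_B$ the cofactors are linear forms.
The homogeneous components of a Darboux polynomial have the same
cofactor, and their quotients are first integrals.
Hence any independent logarithmic first integrals can be replaced by
equally many that are built from homogeneous polynomials.
We write $\cC$ for the span of the cofactors of $X_B$.
A \emph{time function} is a rational function $T$ with $X_fT=1$.
\begin{proposition}
  \label{pr:dual}
  If $X_f$ has a time function $T$ and independent logarithmic first
  integrals $\phi_1,\dots,\phi_{n-1}$, then it is Lie integrable.
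\end{proposition}
\begin{proof}
  The forms $\d T,\d\phi_1,\dots,\d\phi_{n-1}$ are rational, closed and
  independent.
  The dual vector fields are therefore rational and commute, and the
  first of them is $X_f$.
\end{proof}
We call a skew-symmetric $B$ \emph{linearizable} if there are $n-1$
independent logarithmic functions with $D\phi=0$ and $\dot\phi\in\C u$.
We call $B$ \emph{additive} if $b_{ij}=\alpha_i-\alpha_j$ with distinct
$\alpha_i$.
This is the case of the generalized ladder system, and it is
linearized by $\log(x_i/x_n)$.
Let us introduce a second example.
\begin{definition}[The zigzag matrix]
  For $k\ge1$, $Z_k$ is the skew-symmetric $2k\times2k$ matrix whose
  $(i,j)$ entry, for $i<j$, is $2$ if $i\le k<j\le i+k$ and $1$
  otherwise.
  Thus
  \begin{equation*}
    Z_1=\begin{pmatrix}0&2\\-2&0\end{pmatrix},\qquad
    Z_2=\begin{pmatrix}0&1&2&1\\-1&0&2&2\\-2&-2&0&1\\-1&-2&-1&0
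    \end{pmatrix}.
  \end{equation*}
\end{definition}
For $B=Z_k$ we put $y_j=x_{k+j}$, $V_0=W_0=\Pi_0=0$ and
\begin{gather*}
  V_j=x_1+\dots+x_j,\qquad W_j=y_1+\dots+y_j,\qquad
  \Pi_j=\sum_{l\le j}V_{l-1}y_l,\\
  v=V_k,\qquad w=W_k,\qquad p=\Pi_k,\qquad \Delta=vw-p.
\end{gather*}
\begin{theorem}
  \label{th:zigzag}
  For $B=Z_k$ the following quadratic forms, when nonzero, are Darboux
  polynomials of $X_B$:
  \begin{equation*}
    \begin{array}{l|l||l|l}
      \text{polynomial}&\text{cofactor}&\text{polynomial}&\text{cofactor}\\
      \hline
      p & w-v & \Pi_j & 2w-v-W_j\\
      P=uv-p & 2w & R_j=uW_j-\Pi_j & w-2v-W_j\\
      Q=uw-p & -2v & G_j=\Delta+\Pi_j-vW_j & 2(w-v)-W_j
    \end{array}
  \end{equation*}
  The matrix $Z_k$ is linearizable, and $\cC$ contains every linear
  form.
\end{theorem}
\begin{proof}
  The equations are
  \begin{equation*}
    \dot x_i=x_i(u-V_i-V_{i-1}+W_i),\qquad
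    \dot y_j=y_j(w-2v-W_j-W_{j-1}+V_{j-1}).
  \end{equation*}
  Summation gives
  \begin{equation*}
    \dot V_j=(u-V_j+W_j)V_j-\Pi_j,\qquad
    \dot W_j=(w-2v-W_j)W_j+\Pi_j.
  \end{equation*}
  Hence the derivative of $V_{j-1}y_j$ is
  $(2w-v-W_j)V_{j-1}y_j-y_j\Pi_{j-1}$, and by induction
  $\dot\Pi_j=(2w-v-W_j)\Pi_j$.
  For $j=k$ we get $\dot v=-\dot w=2vw-p$ and $\dot p=(w-v)p$, so that
  $\dot\Delta=2(w-v)\Delta$.
  The table follows from these formulas.
  The cofactors of $P,Q,R_j$ and $x_i$ show in turn that $w$, $v$, $W_j$
  and $V_i+V_{i-1}$ lie in $\cC$, and these span all linear forms.

  The matrix $Z_1$ is additive.
  For $k\ge2$ consider the $2k-1$ functions of degree zero
  \begin{equation}
    \label{eq:coord}
    \frac PQ,\quad \frac pQ,\quad
    \frac{\Pi_j}{R_j}\ \ (2\le j<k),\quad
    \frac{PR_j^2}{u^2G_j^2}\ \ (1\le j<k).
  \end{equation}
  Their logarithmic derivatives are $2u,u,u$ and $0$.
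  To see that they are independent, set $u=1$.
  Since $P+Q+2p=u^2$, the first two determine $P,Q,p$, hence
  $v,w,\Delta$.
  The others determine $\Pi_j/R_j$ (which is $0$ for $j=1$) and
  $\pm G_j/R_j$.
  The identity $G_j=\Delta+w\Pi_j-vR_j$ then determines $R_j$, hence
  $\Pi_j$ and $W_j$.
  Finally $y_j=W_j-W_{j-1}$ and $V_{j-1}=(\Pi_j-\Pi_{j-1})/y_j$.
  So the map~\eqref{eq:coord} is generically finite on $u=1$.
\end{proof}

Now we combine these examples by substitution, an operation used for
zero-sum replicator systems in~\cite{PG,VG}.
Let $C=(c_{rr'})$ be skew-symmetric, and let $B_r$ be skew-symmetric
matrices on disjoint nonempty index sets $M_r$, called blocks.
Their \emph{substitution} into $C$ is the matrix $B$ that equals $B_r$
on $M_r$ and has $b_{ij}=c_{rr'}$ for $i\in M_r$, $j\in M_{r'}$,
$r\ne r'$.
The block sums $u_r=\sum_{i\in M_r}x_i$ evolve under $X_C$.
A function of degree zero in the variables of $M_r$ evolves under
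$X_{B_r}$.
\begin{definition}[Ladder trees]
  The ladder trees form the smallest class of matrices that contains all
  additive matrices, including the $1\times1$ zero matrix, and is closed
  under relabeling and under substitution into $cZ_k$, $c\ne0$,
  $k\ge1$.
\end{definition}
\begin{definition}[Admissible diagonal]
  Let $B$ be a ladder tree.
  The numbers $\kappa_j$ are admissible if, for all distinct $i,j,l$,
  \begin{enumerate}
  \item[(a)] $m_{ij}=(\kappa_j-\kappa_i)/b_{ij}$ is a nonnegative integer;
  \item[(b)] $b_{ij}+b_{jl}+b_{li}=0$ implies $m_{ij}=m_{jl}=m_{li}$;
  \item[(c)] $b_{il}=b_{jl}$ and $m_{ij}\ne0$ imply $b_{ij}/b_{il}\in\Z$.
  \end{enumerate}
  We write $\Gamma$ for the additive group generated by those $b_{ij}$
  with $m_{ij}\ne0$.
\end{definition}
A constant diagonal is always admissible, with $\Gamma=0$.
For additive $B$ the admissible diagonals give
$a_{ij}=\alpha_0+\alpha_i-(m+1)\alpha_j$, $m=0,1,2,\dots$, and $m=0$ is
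the generalized ladder system.
\begin{theorem}
  \label{th:tree}
  Let $a_{ij}=\kappa_j+b_{ij}$, where $B$ is a ladder tree, the
  $\kappa_j$ are admissible and $\kappa_1\notin\Gamma$.
  Then the system~\eqref{eq:HLV} has a time function and $n-1$
  independent logarithmic first integrals.
  Hence it is Lie integrable.
\end{theorem}
\begin{proof}
  First, every ladder tree is linearizable.
  Indeed, for a substitution into $cZ_k$, Theorem~\ref{th:zigzag} gives
  logarithmic functions $\psi_r$ of the block sums with $D\psi_r=0$ and
  $\dot\psi_r=u_r$.
  Each linearizing function $\phi$ of $B_r$ has $\dot\phi=\mu u_r$, and we
  replace it by $\phi-\mu\psi_r$.
  Together with the $2k-1$ linearizing functions of the block sums, this
  gives $n-1$ independent functions.

  Next we construct finitely many nonzero rational functions $F$ of
  degree zero such that
  \begin{equation}
    \label{eq:F}
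    \sum F=1,\qquad \dot F=(K-\sigma_Fu)F,
  \end{equation}
  where each constant $\sigma_F$ lies in $\kappa_1+\Gamma$ and in the
  convex hull of the $\kappa_j$.
  If all $\kappa_j$ are equal, take $F=1$.
  Otherwise there are three cases.

  If $B$ is additive, (b) gives $\kappa_j=\alpha_0-m\alpha_j$ with
  $m\ge1$.
  Take the terms of the expansion of $(\sum_ix_i/u)^m$.
  The term with exponents $\gamma_i$ has
  $\sigma=\alpha_0-\sum\gamma_i\alpha_i$, which is as required.

  If $B$ is a substitution into $cZ_1$, put $a=2c$.
  Then $a\in\Gamma$, as the $\kappa_j$ are not all equal.
  By induction the two blocks have functions $F,F'$ with constants
  $\sigma,\sigma'$.
  The number $m=(\sigma'-\sigma)/a$ is an integer by (a) and (c), and it
  is nonnegative by (a) and convexity.
  For every pair $F,F'$ take the functions
  $\binom mj FF'u_1^ju_2^{m-j}/u^m$, $0\le j\le m$.
  Their constants are $\sigma'-ja$.

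  Let $B$ be a substitution into $cZ_k$, $k\ge2$.
  Indices $i,j$ from two different blocks among $M_1,\dots,M_k$ have
  $b_{ij}=\pm c$, while $b_{il}=b_{jl}=2c$ for $l\in M_{k+1}$.
  Hence $\kappa_i=\kappa_j$ by (c).
  The same holds for $M_{k+1},\dots,M_{2k}$, with $l\in M_k$.
  Thus $K=\kappa v+\kappa'w$, where $v,w$ are formed from the block sums,
  $\kappa'-\kappa=2cm$ with an integer $m\ge1$, and $c\in\Gamma$.
  Take the terms of the expansion of $((P+Q+2p)/u^2)^m$.
  Their constants are $\kappa'-jc$ with $0\le j\le2m$.

  Since $\kappa_1\notin\Gamma$, no $\sigma_F$ vanishes.
  By~\eqref{eq:F} we have $X_f(F/u)=-\sigma_FF$, so
  \begin{equation*}
    T=-\sum\frac{F}{\sigma_Fu}
  \end{equation*}
  is a time function.
  Linear combinations of the linearizing functions give $n-2$ independent
  first integrals of degree zero, and a function $\phi$ with $D\phi=0$,
  $\dot\phi=u$.
  For any one $F$, the function $\log(u/F)-\sigma_F\phi$ is a further
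  first integral.
  It is independent of the others because $D$ does not annihilate it.
  Proposition~\ref{pr:dual} applies.
\end{proof}
In the coordinates $T,\exp\phi_1,\dots,\exp\phi_{n-1}$ we have
$X_f=\partial/\partial T$.
The projective vector fields in the last $n-1$ coordinates therefore
extend the $(n^2-1)$-dimensional algebra of~\cite{IH} to the whole
family.
\begin{corollary}
  Each system of Theorem~\ref{th:tree} has a Lie symmetry algebra
  isomorphic to $\mathrm{sl}_n(\C)$, with coefficients that are in
  general multivalued.
\end{corollary}

We now turn to the converse.
\begin{definition}[Nonresonance]
  The system~\eqref{eq:HLV} is nonresonant if $b_{ij}\ne0$ for $i\ne j$,
  and $\kappa_j\notin\sum_i\Q\,b_{ij}$ for every $j$.
\end{definition}
The numbers $-b_{ij}/\kappa_j$ are the Kovalevskaya exponents, other
than $-1$, of the solution on the $x_j$-axis.
Rational relations among the $b_{ij}$ are allowed: for a given $B$ the
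second condition excludes only countably many values of each $\kappa_j$.
\begin{theorem}
  \label{th:main}
  A nonresonant HLV system is Lie integrable if and only if, after a
  rescaling $x_j\mapsto c_jx_j$, the matrix $B$ is a ladder tree and the
  diagonal is admissible.
\end{theorem}
If $m_{ij}\neq0$, then
$b_{ij}=(m_{1j}b_{1j}-m_{1i}b_{1i})/m_{ij}$, where $m_{11}=0$.
So nonresonance implies $\kappa_1\notin\Gamma$, and the ``if'' part
follows from Theorem~\ref{th:tree}.

\emph{From now on the system is nonresonant and Lie integrable.}
A \emph{face} $S$ is the invariant subspace $\{x_i=0,\ i\notin S\}$.
Faces with two and three indices are called edges and triangles.
We derive conditions on faces with at most six indices, and then solve
them combinatorially.
The first tool concerns the incomplete beta function, whose role in
HLV systems is explained in~\cite{Maier}.
\begin{proposition}
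  \label{pr:beta}
  If $z^{q_0-1}(1+z)^{q_1-1}$ is the derivative of
  $z^{q_0}(1+z)^{q_1}\psi(z)$ with $\psi$ rational, then one of $q_0$,
  $q_1$, $1-q_0-q_1$ is a positive integer.
\end{proposition}
\begin{proof}
  The equation is $z(1+z)\psi'+(q_0+(q_0+q_1)z)\psi=1$.
  A pole of $\psi$ of order $j$ must lie at $0$, with $q_0=j$, or at
  $-1$, with $q_1=j$.
  If $\psi$ is a polynomial of degree $j$, then $j+q_0+q_1=0$.
\end{proof}
\begin{proposition}
  \label{pr:time}
  There is a time function $T$ of degree $-1$ whose denominator vanishes
  at none of the unit vectors $\mathbf e_j$.
  In particular $T$ restricts to a time function on every face.
\end{proposition}
\begin{proof}
  Write $D=gX_f+\sum g_aY_a$.
  From $[X_f,D]=-X_f$ we get $X_fg=-1$.
  Let $T$ be the coefficient of $\lambda^{-1}$ in the Laurent expansion
  of $-g(\lambda x)$ at $\lambda=0$.
  Then $X_fT=1$.

  Fix $j$ and grade by the degree in the $x_i$, $i\ne j$.
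  The lowest part of $X_f$ is $x_jL$ with $L=\sum_ia_{ij}x_i\partial_i$.
  By nonresonance, $L$ multiplies every Laurent monomial of total degree
  $-1$ by a nonzero number.
  Hence $X_f\hat T=1$ has a solution
  $\hat T\in x_j^{-1}\C[[x_i/x_j : i\ne j]]$.
  If $T\ne\hat T$, then $T-\hat T$ is a first integral of degree $-1$.
  Its leading monomial, for a monomial order refining the grading, is
  then annihilated by $L$, which is impossible.
  So $T=\hat T$ is regular at $\mathbf e_j$.
\end{proof}
\begin{proposition}
  \label{pr:skew}
  After a rescaling of the variables, $B$ is skew-symmetric and (a)
  holds.
\end{proposition}
\begin{proof}
  On the edge $\{i,j\}$ put $z=-b_{ij}x_j/(b_{ji}x_i)$ and
  $T=\psi(z)/(b_{ji}x_i)$.
  Then $X_fT=1$ is the equation of Proposition~\ref{pr:beta} with
  $q_0=-\kappa_i/b_{ji}$ and $1-q_0-q_1=-\kappa_j/b_{ij}$.
  Both numbers are irrational, so
  \begin{equation}
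    \label{eq:edge}
    q_1-1=\kappa_i/b_{ji}+\kappa_j/b_{ij}\in\Z_{\ge0}.
  \end{equation}
  For skew-symmetric $B$ this is (a).

  It remains to show that on every triangle, say $\{1,2,3\}$, the number
  $\zeta=-b_{21}b_{32}b_{13}/(b_{12}b_{23}b_{31})$ equals $1$.
  For then $c_1=1$, $c_j=-b_{1j}/b_{j1}$ satisfy
  $c_ib_{ij}+c_jb_{ji}=0$, and the variables $c_jx_j$ have a
  skew-symmetric matrix.

  The denominator of $T$ is a Darboux polynomial.
  Let $F$ be an irreducible factor, of degree $d$, of its restriction to
  the triangle.
  Since $F(\mathbf e_j)\ne0$ and $X_B$ vanishes at $\mathbf e_j$, the
  cofactor of $F$ for $X_B$ is zero.
  On each edge $F$ is therefore a nonzero multiple of
  $(b_{ji}x_i-b_{ij}x_j)^d$.
  If $d=1$, this gives $\zeta=1$.

  Let $d\ge2$, and put $\beta_1=b_{31}/b_{21}$, $\beta_2=b_{12}/b_{32}$,
  $\beta_3=b_{23}/b_{13}$, so that $\beta_1\beta_2\beta_3=-1/\zeta$.
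  In the projective plane the curve $F=0$ meets the line $x_3=0$ with
  multiplicity $d$ at the point $b_{21}x_1=b_{12}x_2$.
  This is a singular point of the induced field, with eigenvalues
  $-b_{21}$ and $-b_{21}(1-\beta_1-1/\beta_2)$ in the chart $x_1=1$.
  If their ratio were irrational, the point would be formally
  linearizable and would have only two invariant branches, smooth and
  transversal.
  One of them is the line, so $d$ would be $1$.
  Hence $\beta_i+1/\beta_{i+1}\in\Q$, with indices modulo $3$.

  The spaces $E_i=\Q+\Q\beta_i$ thus satisfy $E_i=E_{i+1}/\beta_{i+1}$,
  and so $\zeta E_1=E_1$.
  With $t_i=\kappa_i/b_{i+1,i}$, eq.~\eqref{eq:edge} says
  $t_i+t_{i+1}/\beta_{i+1}\in\Z$.
  Going once around the triangle we get $(1-\zeta)t_1\in E_1$.
  If $\zeta\ne1$, multiplication by $1-\zeta$ is a bijection of $E_1$.
  Then $t_1\in E_1$, that is, $\kappa_1\in\Q b_{21}+\Q b_{31}$, a
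  contradiction.
\end{proof}
We assume henceforth that $B$ is skew-symmetric.
\begin{proposition}
  \label{pr:log}
  $X_f$ has $n-1$ independent logarithmic first integrals.
\end{proposition}
\begin{proof}
  The basis dual to $X_f,Y_1,\dots,Y_{n-1}$ contains $n-1$ closed
  rational one-forms that annihilate $X_f$.
  Every closed rational one-form on $\C^n$ is $\d(\phi+R)$ with $\phi$
  logarithmic and $R$ rational~\cite{CM}.
  In our case its polar hypersurfaces are invariant, since otherwise
  $X_f(\phi+R)$ would have a pole.
  So $X_fR=-X_f\phi$ is a linear form $\ell$.
  The component $R_0$ of $R$ of degree zero satisfies
  $X_B(R_0/u)=\ell/u$.

  Expand this identity in iterated Laurent series in which $x_j$
  dominates the other variables.
  Because all $b_{ii}=0$, the image of a monomial under $X_B$ never has
  a constant term.
  The constant term of $\ell/u$ is $\ell(\mathbf e_j)$.
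  Hence $\ell=0$.
  So $\phi$ and, if $R\neq0$, $\log R$ are first integrals, and their
  differentials span the given form over $\C(x)$.
\end{proof}
The next statement passes to the faces.
Its proof adapts Ziglin's lemma on leading terms of first
integrals~\cite{Zig}.
\begin{proposition}
  \label{pr:face}
  Let $S$ be a face with $|S|\ge2$, and let $K$, $u$, $\cC$ and the dot
  refer to this face.
  Then $K\in\cC$.
  For $l\notin S$ put $\ell=\sum_{j\in S}b_{lj}x_j$ and
  $\Lambda=\sum_{i\in S}b_{il}x_i\partial_i$.
  Then $\ell\in\cC$.
  Moreover, let $\phi$ be a logarithmic function on $S$, built from
  homogeneous polynomials, with $\dot\phi=cK$, $c\in\C$.
  Then there is a homogeneous rational function $\psi$ such that
  \begin{equation}
    \label{eq:exact}
    \dot\psi+\ell\psi=\Theta,\qquad\text{where}\quad
    \Theta=\Lambda\phi-c\kappa_l .
  \end{equation}
\end{proposition}
\begin{proof}
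  We show, removing one index at a time, that every face $S$ has $|S|-1$
  independent logarithmic first integrals.
  This implies $K\in\cC$.
  Indeed, $X_f$ is not parallel to $D$, so one of these integrals has
  $D\phi$ equal to a nonzero constant, and $\dot\phi+K\,D\phi=0$.

  Suppose that the face $S\cup\{l\}$ has independent logarithmic first
  integrals $\phi_1,\dots,\phi_m$, $m=|S|$.
  Put $x_l=\varepsilon y$.
  The vector field becomes $X_0+\varepsilon yX_1$, where
  \begin{equation*}
    X_0=X_f|_S+(K+\ell)y\partial_y,\qquad X_1=\Lambda+\kappa_lD,
  \end{equation*}
  and $D$ includes $y\partial_y$.
  After multiples of $\log\varepsilon$ are discarded, we have
  $\phi_a=\phi_a^0+\varepsilon\phi_a^1+\cdots$ with $\phi_a^0$ logarithmic
  and the other coefficients rational.

  If the $\phi_a^0$ are dependent, then locally
  $\phi_r^0=\Psi(\phi_1^0,\dots,\phi_{r-1}^0)$ for some $r$, with
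  independent arguments.
  All derivatives of $\Psi$ of positive order, evaluated at these
  arguments, are rational functions.
  They are obtained by applying to $\phi_r^0$ rational vector fields
  dual to $\d\phi_1^0,\dots,\d\phi_{r-1}^0$.
  Hence $\varepsilon^{-1}(\phi_r-\Psi(\phi_1,\dots,\phi_{r-1}))$ is a first
  integral with rational coefficients.
  Replacing $\phi_r$ by it lowers the $\varepsilon$-order of
  $\d\phi_1\wedge\dots\wedge\d\phi_m$ by one.
  After finitely many such steps the $\phi_a^0$ are independent first
  integrals of $X_0$, each logarithmic or rational.

  Taking logarithms of the rational ones, we get $m$ independent
  logarithmic first integrals of $X_0$.
  The field $X_0$ is homogeneous separately in $y$ and in the variables
  of $S$.
  Splitting Darboux polynomials into bihomogeneous components, we
  obtain $m$ independent first integrals of the form
  $\mu\log y+\chi(x)$, with $\chi$ built from homogeneous polynomials.
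  Linear combinations with $\mu=0$ give $m-1$ independent first
  integrals on $S$.
  There can be no more, so some $\mu$ is nonzero, and this gives
  $\ell\in\cC+\C K=\cC$.

  Finally, $\tilde\phi=\phi-(D\phi+c)\log u$ is a first integral of $X_0$.
  So $\tilde\phi=\Psi(\phi_1^0,\dots,\phi_m^0)$, and as above
  $\Psi(\phi_1,\dots,\phi_m)=\tilde\phi+\varepsilon\phi^1+\cdots$ with
  $\phi^1$ rational.
  At first order in $\varepsilon$,
  \begin{equation*}
    -X_0\phi^1=yX_1\tilde\phi=y\bigl(\Theta+(D\phi+c)\ell/u\bigr).
  \end{equation*}
  Take the component $y\psi(x)$ of $-\phi^1$ with $\psi$ of degree $-1$.
  We have $X_0(y\psi)=y(\dot\psi+\ell\psi)$, and $\psi=1/u$ gives
  $\dot\psi+\ell\psi=\ell/u$.
  Subtracting a multiple of $1/u$ yields~\eqref{eq:exact}.
\end{proof}
Along a generic solution of $X_B$ on $S$, eq.~\eqref{eq:exact} reads
$y\Theta\,\d s=\d(y\psi)$, where $y=\exp\int\ell\,\d s$.
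We apply it first to triangles.
Call a triangle \emph{isosceles} if $b_{il}=b_{jl}$ for some ordering
$i,j,l$ of its indices.
\begin{proposition}
  \label{pr:triangle}
  Every triangle is additive or isosceles.
  On an additive triangle, $\cC$ is spanned by $u$ and
  $\sum\alpha_ix_i$.
  On a nonadditive triangle, $K$ does not vanish on the kernel of $B$.
  Conditions (b) and (c) hold.
\end{proposition}
\begin{proof}
  On an additive triangle
  $X_B=u\sum\alpha_ix_i\partial_i-(\sum\alpha_ix_i)D$.
  If $F$ is an irreducible homogeneous Darboux polynomial of degree $d$,
  prime to $u$ and with cofactor $C$, then $u$ divides
  $C+d\sum\alpha_ix_i$.
  This determines $\cC$, and $K\in\cC$ gives (b).

  Let $\{1,2,3\}$ be nonadditive, and rescale time so that
  $b_{23}+b_{31}+b_{12}=1$.
  The kernel of $B$ is spanned by $x^*=(b_{23},b_{31},b_{12})$.
  On the plane $u=1$ the field $X_B$ is Hamiltonian for the area form
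  $\d x_1\,\d x_2/(x_1x_2x_3)$ and the function
  $h=-\sum x_i^*\log(x_i/x_i^*)$, which has a nondegenerate critical
  point at $x^*$.
  Let $\tau(h)=\oint\d s$ be the period over the vanishing cycle.
  It is holomorphic at $h=0$, and $\tau(0)\ne0$.
  From $\oint\d\log x_i=0$ we get Volterra's averaging formula
  $\oint x\,\d s=\tau x^*$.

  Suppose $K(x^*)=0$.
  Then $K$ is a combination of the rows of $B$, so some
  $E=\prod x_i^{\gamma_i}$ satisfies $\dot E=-KE$.
  Since $\dot T-KT=1$, we get $E\,\d s=\d(ET)$ and $\oint E\,\d s=0$ for
  generic small $h$.
  But this integral tends to $E(x^*)\tau(0)\ne0$.
  Hence $K(x^*)\ne0$.

  As $K\in\cC$, some Darboux polynomial $F$ has a cofactor $C$ with
  $C(x^*)\ne0$.
  Then $C(x^*)\tau(h)=\oint\d\log F\in2\pi\mathrm i\Z$, so $\tau$ is
  constant.
  We compute $\tau'(0)$ by a Laplace transform, as Rothe~\cite{Rothe}
  did for the predator--prey system.
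  For positive $x^*$,
  \begin{equation*}
    \int_0^\infty \mathrm e^{-\lambda h}\tau(h)\,\d h
    =\iint_{x_i>0}\mathrm e^{-\lambda h}\frac{\d x_1\d x_2}{x_1x_2x_3}
    =\frac1{\Gamma(\lambda)}\prod_{i=1}^3
    \frac{\Gamma(\lambda x_i^*)}{(x_i^*)^{\lambda x_i^*}},
  \end{equation*}
  where $\Gamma(\cdot)$ is Euler's function.
  Stirling's formula gives
  \begin{equation*}
    \frac{\tau'(0)}{\tau(0)}=\frac1{12}\Bigl(\sum_i\frac1{x_i^*}-1\Bigr)
    =\frac{(x_1^*+x_2^*)(x_2^*+x_3^*)(x_3^*+x_1^*)}{12\,x_1^*x_2^*x_3^*}.
  \end{equation*}
  Both sides are holomorphic in $x^*$, so this holds whenever
  $\sum x_i^*=1$ and $x_1^*x_2^*x_3^*\ne0$.
  Thus $\tau'(0)=0$ means that the triangle is isosceles.

  It remains to prove (c).
  Let $b_{13}=b_{23}=a$ and $b_{12}=\theta a$.
  On $u=1$ the coordinates $z=(x_1+x_2)/x_3$ and $\eta=x_2/x_1$ satisfy
  $\dot z=az$ and $\eta=\mathrm{const}\cdot(1+z)^{-\theta}$.
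  For any linear form $\ell=\sum\ell_ix_i$,
  \begin{equation*}
    \exp\int\ell\,\d s=z^{\ell_3/a}(1+z)^{(\ell_1-\ell_3)/a}(1+\eta)^\nu,
    \qquad \nu=(\ell_1-\ell_2)/b_{12}.
  \end{equation*}
  Suppose that $\dot\psi+\ell\psi=\Theta(\eta)$ has a rational solution.
  Expand $(1+\eta)^\nu\psi$ in powers of $\eta$ and apply
  Proposition~\ref{pr:beta} to each coefficient.
  We find that, whenever $\eta^j$ occurs in $(1+\eta)^\nu\Theta$,
  \begin{equation}
    \label{eq:star}
    \text{one of}\quad \frac{\ell_3}a,\quad
    1+\frac{\ell_1-\ell_3}a-j\theta,\quad j\theta-\frac{\ell_1}a
    \quad\text{is a positive integer.}
  \end{equation}
  Take $\ell=-K$, $\psi=T$, $\Theta=1$, so that $\nu=m_{12}$.
  If $m_{12}\ne0$, then~\eqref{eq:star} applies with $j=1$.
  The first and third numbers are irrational by nonresonance, and the
  second is $1+m_{13}-\theta$.
  Hence $\theta\in\Z$.
\end{proof}
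Keep this isosceles triangle, add an index $4$, and let $\ell_j=b_{4j}$.
Two consequences of~\eqref{eq:star} will be needed.
\begin{enumerate}
\item[(I)] \emph{The numbers $\theta$, $\nu$, $\ell_3/a$ are not all
    irrational.}
  The derivative of $\log(x_1+x_2)$ is $ax_3$, and the rows of $B$ span
  the forms vanishing at $x^*$.
  Since $K(x^*)\ne0$, there is
  $\phi=\sum\gamma_i\log x_i+\mu\log(x_1+x_2)$ with $\dot\phi=K$ and
  $\mu\ne0$.
  In~\eqref{eq:exact} we then have $\Theta=\Theta_0+\Theta_1/(1+\eta)$
  with constants $\Theta_0$ and $\Theta_1=\mu(\ell_2-\ell_1)$.
  If $\nu$ is irrational, then $\Theta_1\ne0$, and the coefficient
  $\binom\nu j(\Theta_0+\Theta_1(\nu-j)/\nu)$ of $\eta^j$ vanishes for at
  most one $j\ge0$.
  If $\theta$ and $\ell_3/a$ are irrational, \eqref{eq:star} holds for at
  most two values of $j$.
\item[(II)] \emph{If the Pfaffian of $B$ on $\{1,2,3,4\}$ and $\nu$ are
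    nonzero, then~\eqref{eq:star} holds with $j=1$.}
  Here we take $\phi=\sum x_i^*\log x_i$ and $c=0$, so that $\Theta$ is a
  nonzero multiple of the Pfaffian.
\end{enumerate}
\begin{proposition}
  \label{pr:additive}
  If $\{1,2,3\}$ is additive and $l$ is another index, then either
  $b_{l1}=b_{l2}=b_{l3}$ or $\{1,2,3,l\}$ is additive.
\end{proposition}
\begin{proof}
  By Propositions~\ref{pr:face} and~\ref{pr:triangle},
  $b_{lj}=\beta-\lambda\alpha_j$ for $j=1,2,3$.
  The two alternatives are $\lambda=0$ and $\lambda=1$.
  Otherwise each triangle $\{l,i,j\}$ is nonadditive and has
  $b_{li}\ne b_{lj}$.
  Being isosceles, it has $b_{lj}=b_{ij}$ or $b_{li}=b_{ji}$.
  So the map $\alpha\mapsto\beta+(1-\lambda)\alpha$ sends one member of
  each pair $\alpha_i,\alpha_j$ to the other, and hence permutes the three
  cyclically.
  Up to translation, scaling and relabeling, $\alpha_j=\omega^j$ and
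  $b_{lj}=\omega^j(\omega-1)$ with a primitive cube root of unity $\omega$.
  Apply (I) with $(l,1,3,2)$ in the role of $(1,2,3,4)$.
  We find $\theta=\omega$, $\nu=1/\omega$ and $\ell_3/a=1+\omega$, a
  contradiction.
\end{proof}
For a permutation $\pi$ and nonzero numbers $a\ne\pm b$, let
$B(\pi;a,b)$ be the skew-symmetric matrix whose $(i,j)$ entry, for
$i<j$, is $a$ if $\pi_i>\pi_j$ and $b$ otherwise.
For example,
\begin{equation}
  \label{eq:Zperm}
  Z_k=B(\pi;2,1),\qquad \pi=2,4,\dots,2k,1,3,\dots,2k-1.
\end{equation}
\begin{proposition}
  \label{pr:pattern}
  If $B(2413;a,b)$ is the matrix of a face, then $b/a\in\{1/2,-2\}$.
  If $B(3142;a,b)$ is, then $b/a\in\{2,-1/2\}$.
  No face has the matrix $B(25314;2b,b)$ or $B(362514;2b,b)$.
\end{proposition}
\begin{proof}
  For $2413$ we have $b_{13}=b_{23}=b_{24}=a$ and
  $b_{12}=b_{14}=b_{34}=b$.
  So $\theta=b/a$, $\nu=1/\theta-1\ne0$ and
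  $\ell_1/a=\ell_3/a=-\theta$.
  The Pfaffian is $b^2+ab-a^2$, and it is nonzero by (I).
  By (II), $-\theta$ or $2\theta$ is a positive integer.
  Listing the indices in the order $3,1,4,2$ turns the matrix into
  $B(2413;b,-a)$, so the same holds for $-1/\theta$.
  One of $\theta,-1/\theta$ is thus an integer $-j\le-2$, and the other
  is $1/j$ with $2/j\in\Z$.
  Hence $j=2$.
  The second claim follows from $B(3142;a,b)=B(2413;b,a)$.

  For the last claim let $b=1$.
  We need the general solution of $X_{Z_2}$ on $u=1$.
  With $z=\mathrm e^s$ and constants $c_0,c_1,c_2,\lambda$, put
  \begin{gather*}
    N=c_0+2c_1z+c_2z^2,\quad L=c_1+c_2z,\quad M=c_0+c_1z,\quad
    \rho=\sqrt N,\\
    g_1=\rho+\lambda M,\qquad g_2=L+\lambda c_1\rho,\qquad
    \delta=c_0c_2-c_1^2 .
  \end{gather*}
  By~\eqref{eq:coord}, $(Q,p,P)=(c_0,c_1z,c_2z^2)/N$ and
  $x_3/(x_2x_4)=\rho/(\lambda c_1z)$.
  Using $LM-c_1N=\delta z$, we obtain
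  \begin{equation*}
    x_1=\frac{zg_2}{\rho g_1},\quad x_2=\frac{\lambda\delta z^2}{Ng_1},\quad
    x_3=\frac{\delta z}{Ng_2},\quad x_4=\frac{c_1g_1}{\rho g_2}.
  \end{equation*}
  We have $x_1=\dot g_1/g_1$, $v=\dot\rho/\rho$ and
  $\dot x_3/x_3=x_4-2v$.
  So, up to constant factors,
  \begin{equation}
    \label{eq:exp}
    \exp\int x_i\,\d s=g_1,\quad \rho/g_1,\quad g_2/\rho,\quad z/g_2
    \qquad(i=1,2,3,4).
  \end{equation}
  Note also that $g_1g_2=\rho(L+\lambda^2c_1M)+\lambda H$, where
  \begin{equation*}
    H=LM+c_1N=2c_0c_1+(3c_1^2+c_0c_2)z+2c_1c_2z^2 .
  \end{equation*}

  For $25314$ take $l=3$.
  The other four indices form a face $S$ with the invertible matrix
  $Z_2$, so some $\phi=\sum_{i\in S}\gamma_i\log x_i$ has $\dot\phi=K$ on
  $S$.
  The $5\times5$ matrix annihilates $(4,-1,-1,-1,4)$, and therefore
  \begin{equation*}
    \Theta=4\kappa_1-\kappa_2-\kappa_3-\kappa_4+4\kappa_5\in5\kappa_1+\Z .
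  \end{equation*}
  This constant is nonzero by nonresonance.
  In the labels of $Z_2$ we have $\ell=-x_1-2x_2+2x_3+x_4$,
  and~\eqref{eq:exp} gives $y\,\d s=g_1g_2\,\d z/N^2$.
  By~\eqref{eq:exact} this is the differential of an element of
  $\C(z,\rho)$.
  But its part that is even in $\rho$,
  \begin{equation*}
    \frac{\lambda H}{N^2}\,\d z=\frac{3\lambda c_1}{2N}\,\d z
    -\frac\lambda2\,\d\frac MN,
  \end{equation*}
  has nonzero residues.

  For $362514$ take $l=6$ and $S=\{1,\dots,5\}$.
  The first four indices carry $Z_2$, $b_{i5}=2$ for $i\le4$, and
  $\ell=-u-x_2-x_4$.
  The matrix on $S$ annihilates $\gamma=(2,-4,4,-2,-1)$.
  So $\phi=\sum\gamma_i\log x_i$ has $c=0$ and $\Theta=-7$.
  The general solution on $S$ with $u=1$ is $x_5=z^{-2}$, with
  $x_1,\dots,x_4$ equal to $1-z^{-2}$ times the expressions above, where
  now $\mathrm e^{2s}=z^2-1$.
  The formulas~\eqref{eq:exp} remain valid, and give
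  \begin{equation*}
    y\,\d s=\frac{g_1g_2\,\d z}{\rho\,(z^2-1)^{3/2}} .
  \end{equation*}
  By~\eqref{eq:exact}, its part that is odd in $\rho$ equals
  $\lambda\,\d\bigl(\chi\rho/\sqrt{z^2-1}\bigr)$ for a rational $\chi(z)$.
  This means
  \begin{equation*}
    N(z^2-1)\chi'-\bigl(c_1+(c_0+c_2)z+c_1z^2\bigr)\chi=H .
  \end{equation*}
  For generic $c_i$ the local exponents at the roots of $N(z^2-1)$ are
  $\pm1/2$, so $\chi$ is a polynomial.
  Comparing degrees, it is a constant.
  The coefficients of $1$ and $z^2$ then force $c_0=c_2$, a
  contradiction.
\end{proof}

Two combinatorial theorems complete the argument.
The first is due to Gallai~\cite{Gal,GS}.
If the edges of a complete graph with at least two vertices are colored
so that no triangle has three colors, then the vertices can be
partitioned into at least two parts with at most two colors between
the parts.
The second is due to Schmerl and Trotter~\cite{ST}; see also~\cite{PR}.
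A permutation of length $m$ is \emph{simple} if it maps no interval of
size strictly between $1$ and $m$ onto an interval.
A simple permutation of length at least $3$ either contains a simple
pattern of length $5$, or is one of
\begin{equation}
  \label{eq:exc}
  \begin{array}{ll}
    2,4,\dots,2k,1,3,\dots,2k-1;\quad & 2k-1,\dots,3,1,2k,\dots,4,2;\\
    k+1,1,k+2,2,\dots,2k,k; & k,2k,k-1,2k-1,\dots,1,k+1,
  \end{array}
\end{equation}
with $k\ge2$.
The simple permutations of length $5$ are $25314$, which contains
$2413$, and $24153$, $31524$, $35142$, $41352$, $42513$, which contain
$3142$.
\begin{proof}[Proof of Theorem~\ref{th:main}]
  Conditions (a)--(c) have been proved.
  We show by induction on the size that every principal submatrix of
  $B$ is a ladder tree.
  Denote the submatrix again by $B$, and let it have size at least $2$.
  A \emph{module} is a set $M$ of indices such that $b_{li}=b_{lj}$ for
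  all $i,j\in M$, $l\notin M$.
  Partition the indices into the least possible number $m\ge2$ of
  modules.
  Then $B$ is a substitution into a principal submatrix $C$ of size $m$,
  whose only nonempty modules are the singletons and the whole set.
  The blocks are ladder trees by induction.
  If $m=2$, then $C=cZ_1$ and we are done.

  Suppose that $C$ has an additive triangle, and extend it to a maximal
  additive set $M$ in $C$.
  If an index $l\notin M$ extends one triangle of $M$ additively, then by
  Proposition~\ref{pr:additive} it extends every triangle of $M$ sharing
  an edge with that one.
  It then extends all of $M$, contrary to maximality.
  Hence $M$ is a module, and $C$ is additive.
  Moreover every block is a singleton.
  For if $l\ne i$ were in the same block, Proposition~\ref{pr:additive}
  applied to $l$ and a triangle of $C$ through $i$ would give $b_{li}=0$.
  So $B$ is additive.

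  In the remaining case $m\ge3$ and all triangles of $C$ are isosceles.
  We argue as in the theory of angular 2-structures~\cite{ER}.
  Give the edge $ij$ the color $\{\pm b_{ij}\}$.
  No triangle has three colors.
  If $ij$ lies in a connected component of one color and $l$ lies
  outside that component, then $b_{li}=b_{lj}$.
  So the component is a module, and each color that occurs connects all
  indices.
  By Gallai's theorem all entries lie in $\{\pm a,\pm b\}$ for some
  nonzero $a\ne\pm b$.

  Direct the edges from $i$ to $j$ when $b_{ij}\in\{a,b\}$.
  An isosceles triangle has a source or a sink, so this is a total
  order.
  The same is true for $b_{ij}\in\{-a,b\}$.
  Hence $C=B(\pi;a,b)$ after relabeling, and $\pi$ is simple because $C$
  has no nontrivial module.
  Thus $\pi$ contains $2413$ or $3142$, and
  $b/a\in\{\pm2,\pm1/2\}$ by Proposition~\ref{pr:pattern}.
  Choosing the names and signs of $a,b$ anew, we may assume $a=2b$.
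  Then, by the same proposition, $\pi$ avoids $3142$, $25314$ and
  $362514$.
  It therefore has no simple pattern of length $5$, and appears
  in~\eqref{eq:exc}.
  The second and third types contain $3142$.
  The fourth coincides with the first for $k=2$, and contains $362514$
  for $k\ge3$.
  By~\eqref{eq:Zperm}, $C=bZ_k$.
\end{proof}

In this letter we have found the zigzag matrices, combined them with the
ladders into ladder trees, and shown that these exhaust the nonresonant
Lie integrable HLV systems.
The zigzag systems $a_{ij}=\alpha_0+(Z_k)_{ij}$, $\alpha_0\neq0$,
$k\ge2$, cannot be obtained from linear Darboux polynomials.
The support of such a polynomial is a module, and $Z_k$ has only trivial
modules, so the only ones are the multiples of the $x_i$ and of $u$.
In particular these systems are not linearly equivalent to the
superintegrable systems of~\cite{trees,hyper}.
Their integration rests instead on quadratic forms such as
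$P=v^2+\Delta$, which is irreducible because $\Delta$ has rank $2k$.

Some arithmetic hypothesis is necessary in Theorem~\ref{th:main}.
For $n\ge3$ the decoupled system $\d x_i/\d t=x_i^2$ is Lie integrable,
but no rescaling makes its matrix $B$ skew-symmetric.
The classification of the resonant systems remains open.

\begin{thebibliography}{99}
\bibitem{IH} K.~Imai and Y.~Hirata, New integrable family in the
  $n$-dimensional homogeneous Lotka--Volterra systems with Abelian Lie
  algebra, arXiv:nlin/0212007.
\bibitem{MO} J.~Moulin Ollagnier, Liouvillian integration of the
  Lotka--Volterra system, Qual. Theory Dyn. Syst. \textbf{2} (2001) 307.
\bibitem{Maier} R.~S. Maier, The integration of three-dimensional
  Lotka--Volterra systems, arXiv:1211.5813.
\bibitem{RZ} O.~Ragnisco and F.~Zullo, The $N$-species integrable
  Volterra system as a maximally superintegrable Hamiltonian system,
  arXiv:2505.09487.
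\bibitem{KKQTV} P.~H. van der Kamp, T.~E. Kouloukas, G.~R.~W. Quispel,
  D.~T. Tran and P.~Vanhaecke, Integrable and superintegrable systems
  associated with multi-sums of products, arXiv:1406.4585.
\bibitem{trees} P.~H. van der Kamp, G.~R.~W. Quispel and D.~I. McLaren,
  Trees and superintegrable Lotka--Volterra families, arXiv:2311.15169.
\bibitem{hyper} P.~H. van der Kamp, Hypergraphs and Lotka--Volterra
  systems with linear Darboux polynomials, arXiv:2411.18264.
\bibitem{KMQ26} P.~H. van der Kamp, D.~I. McLaren and G.~R.~W. Quispel,
  Liouville integrable Lotka--Volterra systems, arXiv:2604.01743.
\bibitem{HI} Y.~Hirata and K.~Imai, A necessary condition for existence
  of Lie symmetries in quasihomogeneous systems of ordinary differential
  equations, arXiv:math/0104215.
\bibitem{KMQ21} P.~H. van der Kamp, D.~I. McLaren and G.~R.~W. Quispel,
  Homogeneous Darboux polynomials and generalising integrable ODE
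  systems, arXiv:2002.08548.
\bibitem{PG} J.~Paik and C.~Griffin, Completely integrable replicator
  dynamics associated to competitive networks, arXiv:2211.06501.
\bibitem{VG} M.~Visomirski and C.~Griffin, Integrability of generalised
  skew-symmetric replicator equations via graph embeddings,
  arXiv:2408.09983.
\bibitem{CM} D.~Cerveau and J.-F. Mattei, Formes int\'egrables
  holomorphes singuli\`eres, Ast\'erisque \textbf{97} (1982).
\bibitem{Zig} S.~L. Ziglin, Branching of solutions and nonexistence of
  first integrals in Hamiltonian mechanics I, Funct. Anal. Appl.
  \textbf{16} (1982) 181.
\bibitem{Rothe} F.~Rothe, The periods of the Volterra--Lotka system,
  J. Reine Angew. Math. \textbf{355} (1985) 129.
\bibitem{Gal} T.~Gallai, Transitiv orientierbare Graphen, Acta Math.
  Acad. Sci. Hungar. \textbf{18} (1967) 25.
\bibitem{GS} A.~Gy\'arf\'as and G.~Simonyi, Edge colorings of complete
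  graphs without tricolored triangles, J. Graph Theory \textbf{46}
  (2004) 211.
\bibitem{ST} J.~H. Schmerl and W.~T. Trotter, Critically indecomposable
  partially ordered sets, graphs, tournaments and other binary
  relational structures, Discrete Math. \textbf{113} (1993) 191.
\bibitem{PR} A.~Pierrot and D.~Rossin, Simple permutations poset,
  arXiv:1201.3119.
\bibitem{ER} A.~Ehrenfeucht and G.~Rozenberg, Angular 2-structures,
  Theoret. Comput. Sci. \textbf{92} (1992) 227.
\end{thebibliography}

\end{document}
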